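\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Htop}{\cH^{\mathrm{top}}_{g,\mu}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\title[The $h$-principle for strata of abelian differentials]
{A short proof of the $h$-principle for strata of abelian differentials}
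\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tosteson's $h$-principle, which identifies the low degree integral homology of a stratum of abelian differentials having many simple zeros with that of a space of continuous sections of a jet bundle. Our method is to add continuous sections to the holomorphic ones, one real parameter at a time. Lefschetz duality turns each step into a vanishing statement, which follows from two dimension counts. We also give a short proof that the stable rational cohomology of the strata vanishes.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero abelian differential on a curve of genus $g\geq 2$ has $2g-2$ zeros, and prescribing their multiplicities by a partition $\mu$ defines a stratum $\cH_{g,\mu}$ of the Hodge bundle. The components of the strata are known by work of Kontsevich--Zorich \cite{KZ}. Recently Tosteson \cite{Tos} and Chen--Larson \cite{CL} found that the higher homology stabilizes when the number $m_1(\mu)$ of simple zeros is large. Tosteson derives his results from one main theorem, an $h$-principle for integral homology. Our aim is to give a simpler proof of that theorem.

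\subsection*{The $h$-principle}
Let $\lambda_1,\dots,\lambda_b$ be the parts of $\mu$ that are greater than $1$.

\begin{defn}[\cite{Tos}]
The \textbf{topological stratum} $\Htop$ is the topological stack of triples $(C,D,\sigma)$, where
\begin{enumerate}
\item $C$ is a curve of genus $g$,
\item $D=\sum_j\lambda_jp_j$ for some distinct points $p_1,\dots,p_b\in C$,
\item $\sigma$ is a nowhere zero continuous section of the jet bundle $J^1(\Omega^1_C(-D))$, whose image $\sigma_0$ in $\Omega^1_C(-D)$ is nonzero at each $p_j$.
\end{enumerate}
\end{defn}

A differential in $\cH_{g,\mu}$ is a section $s$ of $\Omega^1_C(-D)$, where $D$ records its multiple zeros. Taking $\sigma=j^1s$ defines a map $\cH_{g,\mu}\to\Htop$.

\begin{thm}\label{hprinciple}
The map $H_i(\cH_{g,\mu},\bbZ)\to H_i(\Htop,\bbZ)$ is an isomorphism for $i<(m_1(\mu)-g)/2$ and a surjection for $i<(m_1(\mu)-g)/2+1$.
\end{thm}

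\begin{remark}
The theorem in \cite{Tos} asserts an isomorphism for $i\leq m_1(\mu)/2-2g/3$, so it is contained in Theorem \ref{hprinciple}. A remark in \cite[\S3.1]{Tos} notes that an estimate of Chen--Larson extends the argument there to $i\leq(m_1(\mu)-g)/2$. This agrees with our range except at the endpoint, where we prove only surjectivity.
\end{remark}

\subsection*{The stable rational cohomology}
The first application of the $h$-principle in \cite{Tos} is the following vanishing theorem, which we prove in the larger range of \cite{CL}.

\begin{thm}\label{rational}
We have $H^i(\cH_{g,\mu},\bbQ)=0$ for $0<i\leq(m_1(\mu)-g)/2$.
\end{thm}

\subsection{Proof method and structure of paper}
Choose generic smooth sections $f_1,f_2,\dots$ of the jet bundle, and let $U_N$ be the space of $(s,t_1,\dots,t_N)$ for which $j^1s+\sum t_af_a$ satisfies condition (3). The spaces $U_0\subseteq U_1\subseteq\cdots$ interpolate between the two sides of Theorem \ref{hprinciple}. The hypersurface $U_{N-1}$ cuts $U_N$ into two manifolds with boundary. By Lefschetz duality, it is enough to show that each half has no compactly supported cohomology in high degrees.

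Inclusion--exclusion reduces this to a question about the sections that violate (3) on a given finite set. If the set imposes independent conditions on holomorphic differentials, these sections form a closed half-space, whose compactly supported cohomology is zero. The remaining finite sets are handled by counting dimensions.

In \S\ref{sec:incexc} we prove the inclusion--exclusion lemma, and in \S\ref{sec:dim} the dimension bound. Theorem \ref{hprinciple} is proved in \S\ref{sec:proof} and Theorem \ref{rational} in \S\ref{sec:rational}.

\subsection{Relation to other work}
The only earlier proof of the $h$-principle that we know is Tosteson's, which builds on Aumonier \cite{Aum} and Das--Tosteson \cite{DT}. It resolves a holomorphic and a continuous discriminant by truncated bar constructions over a poset of divisors. It then proves a convergence criterion for these using semi-algebraic triangulations, constructs semi-algebraic approximations to the section space, and compares two spectral sequences by Gysin maps. Passing to half-spaces leaves nothing to compare, and genericity leaves nothing to truncate, so we need none of these steps. No result of \cite{Tos} or \cite{CL} is assumed.

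Several ingredients are borrowed. Generic finite dimensional approximation and resolution of discriminants are the basis of Vassiliev's method \cite{Vas}, and the space used in Lemma \ref{incexc} is a conical form of his simplicial resolution. The idea of controlling obstructed divisors by their dimension over the whole moduli space is Tosteson's. Proposition \ref{hurwitz} is due to Chen--Larson \cite[\S2.2]{CL}, who also prove it by counting branched covers.

For Theorem \ref{rational} we use the stratification and localization sequence of Chen--Larson. They first determine the pure weight cohomology from the classes of boundary strata. We only count the strata. The numerical coincidence behind this count is implicit in Tosteson's corollary that the classes of strata form a basis for the stable cohomology of $\cM_g$.

\subsection{Notation}
\begin{itemize}
\item We put $\beta=3g-3+b$ and $\rho=g-\sum_j\lambda_j=m_1(\mu)-g+2$. Both theorems are vacuous if $\rho\leq0$, so we assume $\rho\geq1$.
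\item For a divisor $F$ on $C$, we abbreviate $h^0(\cO_C(F))$ to $h^0(F)$.
\item The homology of a quotient stack is that of the homotopy quotient. Coefficients are in $\bbZ$ until \S\ref{sec:rational}.
\end{itemize}

\section{Inclusion--exclusion with compact supports}\label{sec:incexc}

For a locally compact Hausdorff space $T$, let $H^*_c(T)$ be its sheaf cohomology with compact supports, and put
\[
\delta(T)=\sup\{q\mid H^q_c(T)\neq0\},\qquad \sup\emptyset=-\infty .
\]
We write $\dim_\bbR T\leq a$ if $T$ is locally closed in a manifold or complex variety of real dimension at most $a$. In that case $H^q_c(T,-)$ vanishes on all sheaves for $q>a$. We use three standard facts \cite[Chapters III and VII]{Iv}.
\begin{enumerate}
\item[(F1)] A closed subset $T'\subseteq T$ gives a long exact sequence
\[
\cdots\to H^q_c(T-T')\to H^q_c(T)\to H^q_c(T')\to\cdots.
\]
In particular $\delta(T)\leq\max(\delta(T'),\delta(T-T'))$.
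\item[(F2)] If $\pi:T\to T'$ is continuous and $\dim_\bbR T'\leq a$, then $\delta(T)\leq a+\sup_y\delta(\pi^{-1}(y))$. This follows from the Leray spectral sequence, since the stalks of $R^q\pi_!\bbZ$ are the groups $H_c^q(\pi^{-1}(y))$.
\item[(F3)] $\delta(T\times\bbR)=\delta(T)+1$ and $\delta(T\times[0,\infty))=-\infty$.
\end{enumerate}

\begin{lem}\label{incexc}
Let $M$ be a locally closed subset of a manifold, and $\cC\to M$ a fiber bundle of closed surfaces. Let $Z\subseteq\cC$ be a closed subset whose fibers $Z_y$ are finite, of bounded cardinality. Put $U=\{y\in M\mid Z_y=\emptyset\}$ and
\[
R_k=\{(y,S,w)\mid y\in M,\ S\subseteq Z_y,\ |S|=k,\ w:S\to(0,\infty)\},
\]
topologized as a space of weighted configurations. Then $\delta(U)\leq\max_{k\geq0}\delta(R_k)$.
\end{lem}

\begin{proof}
The finite nonnegative Borel measures on a closed surface form a locally compact Hausdorff space in the weak topology, because total mass is a proper function. So the measures on the fibers of $\cC$ form a locally compact bundle over $M$. Let $R$ be the subset of measures supported in $Z$. It is closed because $Z$ is closed.

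The fiber of $R\to M$ over $y$ is $[0,\infty)^{Z_y}$. Thus the part of $R$ over the open set $U$ is a copy of $U$, and the rest of $R$ has $H_c^*=0$ by (F2) and (F3). By (F1), $H^*_c(U)\cong H^*_c(R)$.

On the other hand, the measures supported on at most $k$ points form a closed subset of $R$. These subsets give a finite filtration of $R$ with successive differences $R_k$, and (F1) finishes the proof.
\end{proof}

\section{Dimension bounds}\label{sec:dim}

We need two geometric facts. The first is classical: by period coordinates, a stratum of differentials with $\ell$ distinct zeros is a smooth orbifold of pure complex dimension
\begin{equation}\label{periods}
2g-1+\ell
\end{equation}
(see \cite{Ve,KZ}). For $\cH_{g,\mu}$ we have $\ell=b+m_1(\mu)$, and the dimension is $\beta+\rho$.

The second concerns effective divisors $F$ that fail to impose independent conditions on differentials. By Riemann--Roch,
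\begin{equation}\label{RR}
h^0(\Omega^1_C(-F))=g-\deg F+h^0(F)-1,
\end{equation}
so these are the divisors with $h^0(F)\geq2$. We call them \textbf{obstructed}.

\begin{prop}\label{hurwitz}
Fix integers $e_1,\dots,e_r\geq0$ and $h\geq2$. Let $W\subseteq\cM_{g,r}$ be the locus of $(C,x_1,\dots,x_r)$ for which $F=\sum e_jx_j$ has $h^0(F)=h$. If $W$ is nonempty, then
\[
\dim_\bbC W+h^0(\Omega^1_C(-F))\leq3g-3+r.
\]
\end{prop}

\begin{proof}
The pairs consisting of a point of $W$ and a nonconstant $\phi\in H^0(\cO_C(F))$ form a space of dimension $\dim_\bbC W+h$. Divide it into finitely many pieces according to the pole orders of $\phi$ at the $x_j$. Consider a piece on which $\phi$ has $r'$ distinct poles and degree $e'\leq\deg F$.

By Riemann--Hurwitz, the finite branch values of $\phi$ form a point of $\Sym^{2g-2+e'+r'}\bbC$. By the Riemann existence theorem, this point determines $(C,\phi)$ up to finitely many choices. The $x_j$ that are not poles contribute at most $r-r'$ further parameters. Hence
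\[
\dim_\bbC W+h\leq2g-2+\deg F+r,
\]
and \eqref{RR} gives the result.
\end{proof}

\section{Proof of the $h$-principle}\label{sec:proof}

\subsection{Setup}
Let $B$ be the moduli space of pointed curves $(C,p_1,\dots,p_b)$ with a level $3$ structure. It is a smooth variety of complex dimension $\beta$, with a universal curve $\cC\to B$. Put $D=\sum\lambda_jp_j$, let $L=\Omega^1_{\cC/B}(-D)$, and let $J$ be the bundle of fiberwise $1$-jets of $L$. Write $X\subseteq Y$ for the pullbacks to $B$ of $\cH_{g,\mu}$ and $\Htop$, the inclusion being $j^1$.

Let $B^\circ\subseteq B$ be the open set where $D$ is not obstructed, and let $X^\circ,Y^\circ$ be its preimages. Over $B^\circ$, the spaces $E_u=H^0(C_u,L)$ form a vector bundle $E$ of rank $\rho$. Over the complement they have dimension greater than $\rho$, and Proposition \ref{hurwitz} gives
\begin{equation}\label{obstructed}
\dim_\bbC(B-B^\circ)<\beta-\rho,\qquad
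\dim_\bbC\{(u,s)\mid u\notin B^\circ,\ s\in H^0(C_u,L)\}\leq\beta.
\end{equation}

Let $\sigma$ be a continuous section of $J$ over $C_u$. We call $x\in C_u$ a \textbf{bad point} of $\sigma$ if $\sigma(x)=0$, or if $x$ is a marked point and $\sigma_0(x)=0$. Thus $Y$ is the space of sections with no bad points. For a finite set $S\subseteq C_u$, with marked points $S'$ and unmarked points $S''$, put
\[
V_S=\bigoplus_{x\in S'}L_x\oplus\bigoplus_{x\in S''}J_x,\qquad
F_S=D+\sum_{x\in S'}x+\sum_{x\in S''}2x.
\]
Then $S$ consists of bad points of $\sigma$ exactly when the value $\sigma|_S\in V_S$ is zero. For $u\in B^\circ$, evaluation of jets gives an exact sequence
\begin{equation}\label{evaluation}
0\to H^0(\Omega^1_{C_u}(-F_S))\to E_u\to V_S.
\end{equation}
If $F_S$ is not obstructed then the last map is onto, since by \eqref{RR} its rank is $\deg F_S-\deg D=\dim_\bbC V_S$.

\subsection{Finite dimensional approximations}
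Let $f_1,f_2,\dots$ be smooth sections of $J$ over $\cC|_{B^\circ}$. A point $y=(u,s,t)$ of the real vector bundle $E\times\bbR^N\to B^\circ$ determines a section
\[
\sigma_y=j^1s+\sum_{a=1}^Nt_af_a|_{C_u}.
\]
Let $U_N\subseteq E\times\bbR^N$ be the open set where $\sigma_y$ has no bad points. It is an oriented manifold of dimension
\[
n=2\beta+2\rho+N.
\]
We have $U_0=X^\circ$ and $U_{N-1}=U_N\cap\{t_N=0\}$. Let $Z_{N,k}$ be the space of pairs $(y,S)$, where $(s,t)\neq(0,0)$ and $S$ is a set of $k$ bad points of $\sigma_y$.

\begin{lem}\label{generic}
The sequence $(f_a)$ can be chosen so that:
\begin{enumerate}
\item for each $u\in B^\circ$, the $f_a|_{C_u}$ are dense among continuous sections of $J|_{C_u}$;
\item each $Z_{N,k}$ has a finite filtration by closed subsets whose successive differences have $\dim_\bbR\leq n-2k$.
\end{enumerate}
\end{lem}

\begin{proof}
The closed subset $t=0$ of $Z_{N,k}$ is a variety that does not depend on the $f_a$. On it, $s$ has at most $m_1(\mu)-k$ distinct unmarked zeros. So the corresponding differential has at most $b+m_1(\mu)-k$ distinct zeros, and it determines $u$ and $S$ up to finitely many choices. By \eqref{periods}, this subset has real dimension at most $2(\beta+\rho-k)\leq n-2k$.

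Filter the rest of $Z_{N,k}$ by the number $c$ of marked points in $S$. Let $Q$ be the manifold of all pairs $(y,S)$ with $t\neq0$, $|S|=k$ and $|S'|=c$. It has dimension $n+2k-2c$, and the $V_S$ form a vector bundle on it of real rank $4k-2c$. It suffices to make the section $(y,S)\mapsto\sigma_y|_S$ transverse to zero, for every $N,k,c$.

Let $\cF$ be the separable Fr\'echet space of smooth sections of $J$ over $\cC|_{B^\circ}$. The values of a section at $k$ distinct points can be prescribed freely, and $t\neq0$ on $Q$. So near any compact subset of $Q$, finitely many variations of $(f_1,\dots,f_N)$ span the fibers $V_S$. By Sard's theorem, transversality along that compact subset is a dense condition on $(f_a)\in\cF^\bbN$, and it is also open. Having a term in a given nonempty open subset of $\cF$ is likewise an open dense condition. By Baire's theorem, some sequence satisfies all the transversality conditions and is dense in $\cF$. This also gives (1), because smooth sections over $C_u$ extend to elements of $\cF$.
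\end{proof}

Fix such a sequence. By (2), $Z_{N,k}$ is empty for $2k>n$. Hence $\sigma_y$ has at most $n/2$ bad points whenever $(s,t)\neq(0,0)$.

\begin{lem}\label{limit}
The map $\varinjlim_N U_N\to Y^\circ$ given by $y\mapsto\sigma_y$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $\Delta$ be a closed ball, let $z\mapsto(u(z),\phi_z)$ be a map $\Delta\to Y^\circ$, and suppose given a lift to some $U_N$ over $\partial\Delta$. We must extend the lift over $\Delta$, after enlarging $N$ and changing the map by a homotopy relative to $\partial\Delta$.

Fix a metric on $J$. By compactness there is an $\epsilon>0$ such that, for all $z$, sections uniformly within $\epsilon$ of $\phi_z$ have no bad points. Using a straight line homotopy, it suffices to extend the lift to a section $y$ of the vector bundle $u^*E\times\bbR^{N'}\to\Delta$, for some $N'\geq N$, with
\[
\|\sigma_{y(z)}-\phi_z\|<\epsilon\quad\text{for all }z\in\Delta.
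\]
Near $\partial\Delta$, any continuous extension satisfies this inequality. Near an interior point, Lemma \ref{generic}(1) lets us take $s=0$ and $t$ a coordinate vector. The inequality is a convex condition on $y(z)$, so a finite partition of unity glues these local choices.
\end{proof}

\subsection{Adding one parameter}
The following proposition is the main step.

\begin{prop}\label{step}
For $N\geq1$ and $i<\rho/2$, we have $H_i(U_N,U_{N-1})=0$.
\end{prop}

\begin{proof}
The two halves $U^\pm=U_N\cap\{\pm t_N\geq0\}$ are oriented $n$-manifolds with boundary $U_{N-1}$. Excision and Lefschetz duality give
\[
H_i(U_N,U_{N-1})\cong\bigoplus_\pm H_i(U^\pm,\partial U^\pm)\cong\bigoplus_\pm H^{n-i}_c(U^\pm).
\]
We show that $\delta(U^+)\leq n-\rho/2$; the proof for $U^-$ is the same. Apply Lemma \ref{incexc} to
\[
M=\{(u,s,t)\in E\times\bbR^N\mid t_N\geq0,\ (s,t)\neq(0,0)\},
\]
with $Z_y$ the set of bad points of $\sigma_y$, so that $U=U^+$. It suffices to prove the two estimates
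\begin{equation}\label{two}
\delta(R_k)\leq n-k,\qquad\delta(R_k)\leq n-2\rho+3k.
\end{equation}
Indeed, the first gives $\delta(R_k)\leq n-\rho/2$ when $k\geq\rho/2$, and the second does so when $k\leq\rho/2$.

For the first estimate, forget the weights. The map $R_k\to Z_{N,k}$ has fibers empty or $(0,\infty)^k$. So Lemma \ref{generic}(2), (F1) and (F2) give $\delta(R_k)\leq(n-2k)+k$.

For the second, map $R_k$ to the variety of pairs $(u,S)$ with $u\in B^\circ$ and $S\subseteq C_u$ of size $k$. This variety has complex dimension $\beta+k$. The fiber over $(u,S)$ is $(A-0)\times(0,\infty)^k$, where
\[
A=\{(s,t)\in E_u\times\bbR^N\mid \sigma_{(u,s,t)}|_S=0,\ t_N\geq0\}.
\]
Filter the variety by closed subvarieties so that the labels of the marked points in $S$ and the number $h^0(F_S)$ are constant on each successive difference $W$. We claim that at every point of $W$,
\begin{equation}\label{claim}
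2\dim_\bbC W+\delta(A-0)\leq2(\beta+k)+N.
\end{equation}

If $F_S$ is not obstructed, then $E_u\to V_S$ is onto, so the linear equation defining $A$ can be solved for every $t$. Thus $A$ is a closed half-space in a vector space, and $H^*_c(A)=0$. By (F1), $\delta(A-0)=1\leq N$, which gives \eqref{claim}.

If $F_S$ is obstructed, then \eqref{evaluation} gives $\delta(A-0)\leq\dim_\bbR A\leq2h^0(\Omega^1_{C_u}(-F_S))+N$. The support of $F_S$ has $r\leq b+k$ points, so \eqref{claim} follows from Proposition \ref{hurwitz}. (Ordering $S$ and forgetting the level structure do not change dimensions.)

By \eqref{claim} and (F1)--(F3), we have $\delta(R_k)\leq2(\beta+k)+N+k=n-2\rho+3k$. This proves \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hprinciple}]
Let $i<\rho/2$. Proposition \ref{step} gives $H_i(U_N,U_0)=0$ for all $N$, so $H_i(Y^\circ,X^\circ)=0$ by Lemma \ref{limit}.

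By \eqref{obstructed}, the subvarieties $X-X^\circ$ and $B-B^\circ$ of the manifolds $X$ and $B$ have complex codimension at least $\rho$. By general position, the pairs $(X,X^\circ)$ and $(B,B^\circ)$ are $(2\rho-1)$-connected. So is $(Y,Y^\circ)$, because $Y\to B$ is a fiber bundle. The exact sequences of the triples $(Y,Y^\circ,X^\circ)$ and $(Y,X,X^\circ)$ now give $H_i(Y,X)=0$.

Finally, $\cH_{g,\mu}=[X/G]$ and $\Htop=[Y/G]$, where $G$ is the finite group that changes the level structure and permutes marked points of equal multiplicity. The spectral sequence
\[
H_p(G,H_q(Y,X))\Longrightarrow H_{p+q}(\Htop,\cH_{g,\mu})
\]
shows that $H_i(\Htop,\cH_{g,\mu})=0$ for $i<\rho/2=(m_1(\mu)-g)/2+1$, which is the theorem.
\end{proof}

\section{Stable rational cohomology}\label{sec:rational}

In this section coefficients are rational, so orbifolds satisfy Poincar\'e duality. Let $\pi$ be the universal curve over $\cM_{g,b}$ and let $K=c_1(\Omega^1_\pi)$. Put $\psi_j=p_j^*K$ and $\kappa_l=\pi_*K^{l+1}$, of degrees $2$ and $2l$. We use the stable cohomology of the moduli space of curves \cite{Harer,Loo,MW}, with the range given in \cite{Wahl}: the map
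\begin{equation}\label{MW}
\bbQ[\psi_1,\dots,\psi_b,\kappa_1,\kappa_2,\dots]\to H^*(\cM_{g,b})
\end{equation}
is an isomorphism in degrees at most $(2g-2)/3$.

Let $\cX_\lambda$, $\cX^\circ_\lambda$ and $\cE$ be the orbifold quotients of $X$, $X^\circ$ and $E$ by $\Sp_{2g}(\bbZ/3)$. Thus $\cX_\lambda$ is the finite cover of $\cH_{g,\mu}$ on which the multiple zeros are labeled. The next lemma is due to Chen \cite{Chen}.

\begin{lem}\label{taut}
The classes $\psi_j$ and $\kappa_l$, for $l\geq1$, vanish on $\cX_\lambda$.
\end{lem}

\begin{proof}
The value $s(p_j)$ trivializes $p_j^*L$, so $(\lambda_j+1)\psi_j=0$. It follows that $KD=D^2=0$ on the universal curve over $\cX_\lambda$. There $j^1s$ is a nowhere zero section of $J$, so $0=c_2(J)=(K-D)(2K-D)=2K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
We prove the following by induction on $i$, for all $\lambda$ at once: if $0\leq 2i\leq\rho-2$, then $H^i(\cX_\lambda)$ has dimension at most $1$ for $i=0$ and vanishes for $i>0$. The theorem then follows by transfer.

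By \eqref{obstructed}, we have $H^*(\cX_\lambda)=H^*(\cX_\lambda^\circ)$ and $H^*(\cM_{g,b})=H^*(\cE)$ in degrees at most $2\rho-2$, and so in degrees at most $i+1$. The case $i=0$ holds because $\cX^\circ_\lambda$ is Zariski open in $\cE$, which is irreducible.

Let $i>0$. Then $g\geq4$ and $i+1\leq g/2\leq(2g-2)/3$. By \eqref{MW} and Lemma \ref{taut}, restriction from $\cE$ to $\cX^\circ_\lambda$ is zero in degrees $i$ and $i+1$. Put $\Sigma=\cE-\cX_\lambda^\circ$ and $q=2(\beta+\rho)-i-1$. The localization sequence in Borel--Moore homology becomes
\[
0\to H^i(\cX_\lambda)\to H^\BM_q(\Sigma)\to H^{i+1}(\cM_{g,b})\to0.
\]
It remains to show that $\dim H_q^\BM(\Sigma)$ is at most the number of monomials of degree $i+1$ in \eqref{MW}.

To a monomial $P=\prod\psi_j^{a_j}\prod\kappa_l^{n_l}$ of degree $2c>0$, attach the locus $\Sigma_P$ of nonzero differentials on pointed curves that have order $\lambda_j+a_j$ at $p_j$ and exactly $n_l$ unmarked zeros of order $l+1$, for each $l\geq1$. If nonempty, $\Sigma_P$ is smooth of complex dimension $\beta+\rho-c$ by \eqref{periods}. It is a finite quotient of some $\cX_{\lambda'}$, whose parameter $\rho'=g-\sum\lambda'_j$ satisfies $\rho'\geq\rho-2c$.

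Now $\Sigma$ is stratified by the zero section and the loci $\Sigma_P\cap\cE$. The zero section and the loci $\Sigma_P-\cE$ have complex dimension at most $\beta$, by \eqref{obstructed}. Since $q\geq2\beta+2$, they do not affect $H^\BM_q$. Therefore
\[
\dim H^\BM_q(\Sigma)\leq\sum_P\dim H^\BM_q(\Sigma_P)=\sum_P\dim H^{i+1-\deg P}(\Sigma_P).
\]
We have $i+1-2c<i$ and $2(i+1-2c)\leq\rho-4c\leq\rho'-2$. So by induction, the term indexed by $P$ is at most $1$ if $\deg P=i+1$, and is zero otherwise.
\end{proof}

\end{document}
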